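\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cE{\mathcal E}\def\cG{\mathcal G}\def\cL{\mathcal L}\def\cN{\mathcal N}
\def\cP{\mathcal P}\def\cQ{\mathcal Q}\def\cR{\mathcal R}\def\cU{\mathcal U}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\K{\mathbb K}\def\E{\mathbb E}
\def\e{\mathbf e}\def\bA{\mathbf A}\def\bH{\mathbf H}\def\bI{\mathbf I}\def\bS{\mathbf S}
\def\fS{\mathfrak S}\def\eps{\varepsilon}

\title{On the Average Multiplicative Order\\ without the Riemann Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
V.~I.~Arnold conjectured that the average order of a fixed integer $g\ge2$
modulo $\ell\le L$ grows like $c(g)L/\log L$. This has been refuted under the
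Extended Riemann Hypothesis. Using the recently obtained zero-free half-plane
for Dedekind zeta functions, we refute it without any hypothesis: the average
exceeds $L/\log L$ by a factor whose logarithm has exact order
$\log\log L/\log\log\log L$. For every $g$ our constant is more than a quarter
of the conditional constant of P.~Kurlberg and C.~Pomerance. For almost all $g$
in any growing range we obtain their constant itself.
\end{abstract}

\section{Introduction}

For an integer $g\ge2$ coprime to $\ell$, let $t_g(\ell)$ be the multiplicative
order of $g$ modulo $\ell$, which is the period of the map $x\mapsto gx$ on
$\Z/\ell\Z$. V.~I.~Arnold~\cite{Arn} suggested that
\begin{equation}\label{eq:Arnold}
T_g(L)=\frac1L\sum_{\substack{\ell\le L\\ \gcd(g,\ell)=1}}t_g(\ell)
\sim c(g)\frac{L}{\log L}.
\end{equation}
I.~E.~Shparlinski~\cite{Shp} showed that this fails under the Extended Riemann
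Hypothesis (ERH), which for nonsquare $g$ gives
\begin{equation}\label{eq:Shp}
T_g(L)\ge\frac{L}{\log L}\exp\left(C(g)(\log\log\log L)^{3/2}\right),
\qquad C(g)>0.
\end{equation}
To describe the later work, define $\Theta_g(L)$ by
$$
T_g(L)=\frac{L}{\log L}\exp\left(\Theta_g(L)\frac{\log\log L}{\log\log\log L}\right),
$$
and, with Euler's constant $\gamma$, put
$$
B=e^{-\gamma}\prod_p\left(1-\frac1{(p-1)^2(p+1)}\right)=0.34537\ldots.
$$
The estimate of P.~Erd\H os, C.~Pomerance and E.~Schmutz~\cite{EPS} for the mean
of the Carmichael function implies $\Theta_g(L)\le B+o(1)$. P.~Kurlberg and
C.~Pomerance~\cite{KP} proved, again under ERH, that
\begin{equation}\label{eq:KP}
\Theta_g(L)=B+o(1).
\end{equation}

Much less is known without ERH. The recent theorem of OpenAI~\cite{OAI-PR} on
primitive roots gives $T_g(L)\gg L/(\log L)^2$, which is smaller
than~\eqref{eq:Arnold}. Unconditional forms of~\eqref{eq:KP} have needed a long
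average over $g$: over all residues in the work of F.~Luca and
I.~E.~Shparlinski~\cite{LS}, and over a range of length $L^{1-c}$, with a small
$c>0$, in the work of S.~Kim~\cite{Kim}.

Here we prove without ERH that, for every $g\ge2$,
\begin{equation}\label{eq:main}
\frac B4<\liminf_{L\to\infty}\Theta_g(L)\le\limsup_{L\to\infty}\Theta_g(L)\le B,
\end{equation}
see Theorem~\ref{thm:main}. Thus~\eqref{eq:Arnold} is false for every $g$, and
\eqref{eq:Shp} holds unconditionally in a much stronger form, with an exponent
of the correct order of magnitude.

We also show that the constant $B$ is almost always attained. For large $L$, the
integers $g\le L$ which are not perfect powers and satisfy
$\Theta_g(L)\le(1-\eps)B$ generate a multiplicative group of rank less than
$4/\eps$, see Theorem~\ref{thm:rank}. In particular, \eqref{eq:KP} holds for
almost all $g\le G$, however slowly $G\le L$ tends to infinity.

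We do not prove~\eqref{eq:KP} for a prescribed $g$. However,
Theorem~\ref{thm:exact} identifies the difference $B-\Theta_g(L)$, up to $o(1)$,
with a weighted density of the primes $p$ for which $t_g(p)\le p^{0.9}$.

The only recent result which we use without proof is a zero-free half-plane for
Dirichlet $L$-functions and Dedekind zeta functions. It originates in the
preprints~\cite{OAI-QRH,OAI-PR} of OpenAI, and we use the form given in the
preprint of B.~Liu~\cite{Liu}. Any fixed half-plane gives~\eqref{eq:main} with
some positive constant in place of $1/4$.

As in the method of C.~Hooley~\cite{Hool}, and as in~\cite{OAI-PR}, the
half-plane controls the prime divisors of the index $(p-1)/t_g(p)$ up to about
$p^{1/8}$, and an elementary argument controls those above $p^{1/2}$. So we need
primes $p$ for which $p-1$ has no prime divisor in between. Their density among
all primes follows from the Poisson--Dirichlet law of~\cite{OAI-PD}. This is not
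enough for us, because $T_g(L)$ is governed by a set of primes of density zero,
namely those for which $p-1$ also has almost no small prime divisors.

In Section~2 we therefore prove a suitable quantitative result. The plan of the
proof is taken from~\cite[Section~3]{OAI-PD}: extracting small prime divisors of
$p-1$, passing to a determinant equation, padding it with auxiliary primes,
imposing a separation condition, and taking a high trace in the spirit of
H.~A.~Helfgott and M.~Radziwi\l\l~\cite{HR} and C.~Pilatte~\cite{Pil}. An estimate
of the same kind as our Theorem~\ref{thm:cofactor} appears in~\cite{TPC}. We
replace the combinatorial analysis of the trace by an average over translations
and a bound for random submatrices, which allows us to give a complete proof. In
Section~3 we build moduli of large order, following~\cite{EPS,KP} with a shorter
probabilistic argument.

\section{Divisors of shifted primes}

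\subsection{Preliminaries}

The letter $p$ always denotes a prime, $\e(u)=\exp(2\pi iu)$, and
$\tau,\varphi,\mu,\Lambda$ have their usual meaning. Implied constants may depend
on any parameter described as fixed. We put
$$
\fS(n)=\prod_{p\mid n}\frac p{p-1}\prod_{p\nmid n}\left(1-\frac1{(p-1)^2}\right).
$$
Note that $\fS(n)\ge\fS(d)$ if $d\mid n$. For $0<\sigma_1\le\sigma_2<1$, let
$$
\kappa(\sigma_1,\sigma_2)=1+\sum_{j\ge1}\frac{(-1)^j}{j!}
\int_{\substack{u_1,\ldots,u_j\in[\sigma_1,\sigma_2]\\u_1+\cdots+u_j\le1}}
\frac{du_1\cdots du_j}{u_1\cdots u_j}.
$$
This continuous function is the limiting proportion of integers $n\le X$ with no
prime divisor in $(X^{\sigma_1},X^{\sigma_2}]$. For $1/2\le\theta<1$, separating
a possible prime divisor above $X^{1/2}$ gives
$$
\kappa_\theta:=\kappa(1-\theta,1/2)=\rho\left(\frac1{1-\theta}\right)
+\int_0^{1/2}\rho\left(\frac v{1-\theta}\right)\frac{dv}{1-v}>0,
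$$
where $\rho$ is the Dickman function. Clearly $\kappa_{1/2}=1$. Since
$\int_2^3\rho(u)\,du=3\rho(3)$ and $\rho(3)>0.0486$, we have
\begin{equation}\label{eq:quarter}
\begin{split}
\kappa_{7/8}&>\int_0^3\frac{\rho(u)}{8-u}\,du
\ge\log\frac87+\int_1^2(1-\log u)\left(\frac17+\frac{u-1}{49}\right)du+\frac{\rho(3)}2\\
&=\log\frac87+\frac{2-2\log2}{7}+\frac1{196}+\frac{\rho(3)}2>\frac14.
\end{split}
\end{equation}

\subsection{Background on $L$-functions}

We call $\theta\in[1/2,1)$ \emph{admissible} if no Dirichlet $L$-function, and no
Dedekind zeta function of a field $\K_{q,g}=\Q(\e(1/q),g^{1/q})$ with $q$ prime
and $g\ge2$, vanishes for $\operatorname{Re}s>\theta$. The main theorem
of~\cite{Liu} states that no finite-order Hecke $L$-function of any number field
vanishes for $\operatorname{Re}s>0.87488\ldots$. Hence we have:

\begin{lemma}\label{lem:QRH}
The number $\theta=7/8$ is admissible.
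\end{lemma}

The admissibility of $1-10^{-6}$ already follows
from~\cite[Theorem~1.2]{OAI-PR}. From now on an admissible $\theta$ is fixed.

\begin{lemma}\label{lem:L}
Let $x\ge2$. For a character $\chi$ modulo $q$, real $u$ and integer $v$,
\begin{align}
\sum_{p\le x}\chi(p)p^{iu}\log p&=1_{\chi=\chi_0}\frac{x^{1+iu}}{1+iu}
+O\left(x^\theta\log^2(qx(2+|u|))\right),\label{eq:PNT}\\
\sum_{n\le x,\ n\equiv v\ (\mathrm{mod}\ q)}\mu(n)&\ll qx^{(1+\theta)/2}.\label{eq:Mob}
\end{align}
If $q$ is prime, $g\ge2$ is not a perfect power and $\eps>0$ is fixed, then the
number of $p\in(x,2x]$ which split completely in $\K_{q,g}$ is
\begin{equation}\label{eq:split}
O\left(\frac{x}{q^2\log x}+x^{\theta+\eps}\log(qg)\right).
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds follow in the same way as under ERH, from the explicit
formula and from Littlewood's bound for $1/L(s,\chi)$,
see~\cite[Chapter~5]{IK}.

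The field $\K=\K_{q,g}$ has degree $n=q(q-1)$, and the logarithm of its absolute
discriminant is $O(n\log(qg))$. We may assume $\theta+\eps<1$. On the line
$\operatorname{Re}s=\theta+\eps$, the partial fraction expansion gives
$\zeta_\K'/\zeta_\K(s)\ll n\log(qg(2+|s|))$. Mellin inversion then yields
$$
\sum_{\mathfrak a}\Lambda_\K(\mathfrak a)e^{-N\mathfrak a/x}
=x+O\left(nx^{\theta+\eps}\log(qg)\right).
$$
Each prime which we count contributes at least $e^{-2}n\log x$.
\end{proof}

We also use a standard form of Parseval's inequality. If $A(n)$ is supported on
$n\asymp x$ and $1\le w\le x^{1/2}$, then
\begin{equation}\label{eq:Pars}
\frac1{w^2}\int_\R\Big|\sum_{v<n\le v+w}A(n)\Big|^2dv
\ll\frac1x\int_\R\Big|\sum_nA(n)n^{iu}\Big|^2\min\Big(1,\frac{x}{w|u|}\Big)^2du.
\end{equation}
Indeed, for intervals $(v,ve^\omega]$ with $0\le\omega\ll w/x$ the corresponding
bound is Plancherel's theorem. As in~\cite{SV}, one writes $(v,v+w]$ as the
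difference of $(v,ve^\omega]$ and $(v+w,ve^\omega]$ and averages over
$\omega\asymp w/x$.

\subsection{Background on random matrices}

We write $\|\cdot\|$ for the operator norm. The next lemma is a block version of
known bounds for random principal submatrices, compare~\cite{RV}.

\begin{lemma}\label{lem:random}
Let $k\ge1$, and let $\bH$ be a real symmetric matrix indexed by a set of at most
$e^k$ elements. Let this set be partitioned into possibly empty classes
$(p,\nu)$, where $p\ge P$ and $\nu\in\Z/p\Z$, with coordinate projections
$\bI_{p,\nu}$. Suppose that $\bI_{p,\nu}\bH\bI_{p,\nu'}=0$ for all $p,\nu,\nu'$.
Choose residues $\nu_p$ uniformly and independently, and put
$\bS=\sum_p\bI_{p,\nu_p}$. Then
$$
\left(\E\|\bS\bH\bS\|^{2k}\right)^{1/k}\ll
\frac{\|\bH\|^2}{P^2}+\frac kP\max\|\bH\bI_{p,\nu}\|^2
+k^2\max\|\bI_{p',\nu'}\bH\bI_{p,\nu}\|^2 .
$$
\end{lemma}

\begin{proof}
Let $\mathbf X_p$ be independent positive semidefinite matrices of dimension at
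most $e^k$, with $\|\mathbf X_p\|\le b$ and $\|\sum\E\mathbf X_p\|\le m$. The
matrix Chernoff inequality~\cite[Theorem~1.1]{Tro} shows that
$\|\sum\mathbf X_p\|\ge t$ has probability at most $e^{k-t/b}$ when $t\ge e^2m$.
Take $\mathbf X_p=\bA\bI_{p,\nu_p}\bA^T$ for a fixed matrix $\bA$. For any subsum
$\bS'$ of $\bS$ we obtain
\begin{equation}\label{eq:Chern}
\left(\E\|\bA\bS'\|^{2k}\right)^{1/k}\ll P^{-1}\|\bA\|^2+k\max\|\bA\bI_{p,\nu}\|^2.
\end{equation}
The matrix $\bS\bH\bS$ is the average of $4\bS_1\bH\bS_2$ over all splittings
$\bS=\bS_1+\bS_2$ given by partitions of the primes into two sets. So it suffices
to treat one splitting. Conditionally on $\bS_1$, apply~\eqref{eq:Chern} with
$\bA=\bS_1\bH$ and $\bS'=\bS_2$. Then apply it with $\bS'=\bS_1$, for $\bA=\bH$
and for each $\bA=\bI_{p,\nu}\bH$. The maximum over at most $e^k$ nonempty
classes increases the $L^k$-norm by a factor of at most $e$.
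\end{proof}

\subsection{Bilinear sums}\label{sec:bil}

Let $X$ be large and $\cL=\log X$. Fix an integer $K\ge1$ and $\eta\in(0,1]$.
Consider the disjoint ranges
\begin{align*}
I_0&=\{x:\ \cL^{0.003}<\log x\le\cL^{0.004}\},\\
I_i&=\{x:\ \cL^{(K+i-1)/(1000K)}<\log x\le\cL^{(K+i)/(1000K)}\},\qquad1\le i\le K.
\end{align*}
Let $\cP$ and $\cQ_i$ be the sets of primes in some intervals
$(P,(1+\eta)P]\subseteq I_0$ and $(Z_i,(1+\eta)Z_i]\subseteq I_i$. Put
$$
\cC=\{q_1\cdots q_K:\ q_i\in\cQ_i\},\qquad \cA=\{cp:\ c\in\cC,\ p\in\cP\}.
$$
We call $\cA$ a \emph{box}. With $Z=2^KZ_1\cdots Z_K$ and $Y=2PZ$, we have
$Z\ll c\le Z$ for $c\in\cC$, and $Y\ll a\le Y$ for $a\in\cA$. Also
\begin{equation}\label{eq:boxsize}
\#\cA\gg Y\cL^{-0.004-0.002K}.
\end{equation}
We use the parameters
\begin{gather*}
Q=Z^3,\qquad\Delta=Z^{30},\qquad R=P^{(1-\theta)/2},\\
J=\lfloor\cL^{0.05}\rfloor,\qquad k=\lceil\cL^{0.06}\rceil,\qquad W=\exp(\cL^{1/8}).
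\end{gather*}
They satisfy $\cL=Z_1^{o(1)}$, $Z=R^{o(1)}$, $PZ^J=e^{o(k)}$ and
$e^{k^2}=W^{o(1)}$.

\begin{lemma}\label{lem:bil}
Let $\alpha,\beta$ be real sequences supported on $(M,2M]$ and $(N,2N]$, where
$MN\asymp X$, $N\gg R$ and $M\gg WN$, and let
$\alpha_n,\beta_n\ll\cL^2\tau(n)^2$. Suppose that $f=\alpha*\beta$ satisfies
\begin{equation}\label{eq:hyp}
\sum_{n\le x,\ n\equiv v\ (\mathrm{mod}\ q)}f(n)\ll X\Delta^{-3}
\qquad\text{for all $x$, $v$ and $q\le Q$.}
\end{equation}
Then, with an absolute constant $C$ independent of $K$,
$$
\Sigma:=\sum_{h\ge1}\Big|\sum_{a\in\cA}f(ah+1)\Big|^2\ll XY\cL^CJ^{-K/2}.
$$
\end{lemma}

\begin{proof}
Errors of size $XY\cL^{O(1)}/Z_1$ are acceptable. Since $\tau(a)\ll1$ for
$a\in\cA$, the standard bound for divisor sums in progressions gives, for fixed
$j$ and any $v$,
\begin{equation}\label{eq:div}
\sum_{n\ll X,\ n\equiv v\ (\mathrm{mod}\ a)}\tau(n)^j\ll X\cL^{O(1)}/Y.
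\end{equation}

\emph{Step 1: the determinant equation.}
Expand the square as a sum over $a=cp$ and $b=c'p'$ in $\cA$. There are
$O(Y^2/Z_1)$ pairs with $\gcd(a,b)>1$, and by~\eqref{eq:div} their contribution
is acceptable. For coprime $a,b$, the pairs $(n_1,n_2)=(ah+1,bh+1)$ are exactly
the solutions of
$$
t:=b(n_1-1)-a(n_2-1)=0 .
$$
Put $Y_0=\lfloor Y/Q^2\rfloor$ and write $1_{t=0}=\psi^\sharp(t)+\psi(t)$, where
$$
\psi^\sharp(t)=\frac1{Y_0}\max\Big(1-\frac{|t|}{Y_0},0\Big)
\sum_{q\le Q}\ \sum_{\substack{v\bmod q\\\gcd(v,q)=1}}\e(vt/q).
$$
Both functions are real, even and supported on $|t|<Y_0$. Also
$\psi^\sharp\ll Q^4/Y$ and $|\psi|\le1$. The Fourier transform of $\psi^\sharp$
is the sum of the translates of $(\sin\pi Y_0\omega)^2/(Y_0\sin\pi\omega)^2$ by
the fractions $v/q$. Hence $\widehat\psi(\omega)\ll1$ for all $\omega$, and
\begin{equation}\label{eq:psihat}
\widehat\psi(\omega)\ll Q^{-2}\quad\text{if $|\omega-v/q|\le Q/Y$ for some $v$ and $q\le Q$.}
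\end{equation}
Let $\Sigma^\sharp$ and $\Sigma^\flat$ be the contributions of $\psi^\sharp$ and
$\psi$.

\emph{Step 2: the sum $\Sigma^\sharp$.}
We may add the terms with $p=p'$ and $\gcd(c,c')=1$. They have
$n_2=c'n_1/c+O(1)$, and so contribute $O(XZQ^4\cL^{O(1)})$. For given $c,c'$ and
$v/q$, the sum is then
$$
\frac1{Y_0^2}\int_\R S_{c'}(x)\overline{S_c(x)}\,dx,\qquad
S_c(x)=\sum_{x<cp(n-1)\le x+Y_0}f(n)\e\left(\frac{vcp(n-1)}q\right).
$$
By~\eqref{eq:Pars},
$$
\frac1{Y_0^2}\int_\R|S_c|^2\ll\frac1{XY}\int_\R
\Big|\sum_{w\bmod q}F_w(u)G_w(u)\Big|^2\min\Big(1,\frac{XQ^2}{|u|}\Big)^2du,
$$
where
$$
F_w(u)=\sum_{n-1\equiv w\ (\mathrm{mod}\ q)}f(n)(n-1)^{iu},\qquad
G_w(u)=\sum_{p\in\cP}\e(vcwp/q)p^{iu}.
$$
For $|u|\le\Delta$, partial summation and~\eqref{eq:hyp} give
$F_w(u)\ll X\Delta^{-2}$. For $|u|>\Delta$, expanding in characters modulo $q$
and using~\eqref{eq:PNT} gives $G_w(u)\ll P\Delta^{-1}\log^2(X+|u|)$, and we
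apply the mean value theorem for Dirichlet polynomials to $F_w$. The integral
over $u$ is therefore $O(P^2X^2Q^4\Delta^{-2}\cL^{O(1)})$. By the Cauchy
inequality and summation over $c,c'$ and $v/q$, the sum $\Sigma^\sharp$ is
acceptable.

\emph{Step 3: exceptional terms.}
We have
$$
\Sigma^\flat=\sum_{\gcd(a,b)=1}\ \sum_{m,n,r,s}
\alpha_m\beta_s\cdot\alpha_r\beta_n\cdot\psi(bmn-ars-b+a).
$$
Call a pair of integers $(u,s)$ with $N<s\le2N$ \emph{good} if
\begin{equation}\label{eq:good}
iu\equiv j\pmod s,\qquad|i|\le\Delta N/P,\qquad|j|\le\Delta
\end{equation}
has only the solution $i=j=0$. Taking $j=0$ shows that $\gcd(u,s)\le P$ for good
pairs. Let $\Sigma^*$ be the part of $\Sigma^\flat$ in which $(p'm,s)$ and
$(pr,n)$ are good, $p'\nmid s$, $p\nmid n$, and
$|\alpha_m\beta_s|,|\alpha_r\beta_n|\le P$. We show that $\Sigma^\flat-\Sigma^*$
is acceptable. By symmetry it suffices to treat the conditions on $(m,s,p')$.

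Put $w=bmn-ars$, so that $|w|\le2Y$ in every nonzero term. For given $a,b,w$, the
products $mn$ and $rs$ determine each other and lie in fixed classes modulo $a$
and $b$, respectively. By~\eqref{eq:div}, any fixed monomial in
$|\alpha_m|,|\beta_n|,|\alpha_r|,|\beta_s|$ sums to $O(X\cL^{O(1)}/Y)$ over the
solutions. So the terms with $w=0$ contribute $O(XQ^4\cL^{O(1)})$, and those with
$|\alpha_m\beta_s|>P$ contribute $O(XYQ^4\cL^{O(1)}/P)$.

Now let $w\ne0$. Suppose that $(i,j)\ne(0,0)$ solves~\eqref{eq:good} for
$u=p'm$. Then $i\neq0$, because $\Delta<N$. Since $c'un\equiv w\pmod s$, we get
$$
c'jn-j's=wi\ne0\qquad\text{for some }j'\ll Z\Delta .
$$
Each triple $(i,j,j')$ allows $O(N)$ pairs $(n,s)$. Including the case
$p'\mid s$, the remaining exceptional solutions thus involve
$O(N^2Z\Delta^3/P)$ pairs $(n,s)$.

For given $(n,s)$, solutions exist only if $\gcd(bn,as)\mid w$, and then
$\gcd(bn,as)\le\gcd(n,s)\gcd(w,ab)$. As $m$ is determined modulo
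$as/\gcd(bn,as)$, there are $O(M\gcd(n,s)\gcd(w,ab)/(NY))$ of them. The sum of
$\gcd(n,s)^2$ over the pairs with $\gcd(n,s)\mid w$ is $O(N^2\tau(|w|))$. By the
Cauchy inequality, the number of exceptional solutions is
$$
O\left(XY^{-1}P^{-1/3}\gcd(w,ab)\right).
$$
Since $\gcd(b-a,ab)=1$ and $\tau(ab)\ll1$, we have
$$
\sum_{w\ne0}|\psi(w-b+a)|\gcd(w,ab)\ll Q^4.
$$
One more application of the Cauchy inequality bounds the contribution of these
solutions by $XYQ^4P^{-1/6}\cL^{O(1)}$, which is acceptable.

\emph{Step 4: a matrix.}
Let $\cD$ be the set of squarefree products of exactly $J$ primes from each
$\cQ_i$. Call $\Pi,\Pi'\in\cD$ \emph{adjacent} if $\Pi=\Pi_0c'$ and
$\Pi'=\Pi_0c$ with coprime $c,c'\in\cC$. Then $\Pi_0=\gcd(\Pi,\Pi')$, so $c$ and
$c'$ are determined. Each $\Pi$ is adjacent to at most $J^KZ$ elements.

A \emph{vertex} is a quadruple $(u,s,p,\Pi)$ with $(u,s)$ good, $p\in\cP$,
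$p\nmid s$ and $\Pi\in\cD$. Its \emph{position} is $\Pi u/s$, and its
\emph{class} is $(p,\nu)$, where $\nu$ is the position modulo $p$. It is
\emph{marked} if $\nu=0$, that is, if $p\mid u$. Let $\bH$ be the symmetric
matrix whose entry at $(u,s,p',\Pi)$ and $(u',n,p,\Pi')$ is
\begin{equation}\label{eq:entry}
\psi(c'un-cu's-c'p'+cp)
\end{equation}
if $\Pi,\Pi'$ are adjacent and $p\ne p'$, and is zero otherwise. A nonzero entry
requires $|c'un-cu's|\le2Y$. We claim that
\begin{equation}\label{eq:three}
\|\bH\|\ll P,\qquad\|\bH\bI_{p,\nu}\|^2\ll J^KP,\qquad
\|\bI_{p',\nu'}\bH\bI_{p,\nu}\|\ll1.
\end{equation}

For a good pair $(u,s)$ and $c'\in\cC$, consider the parallelogram
$$
\cB=\{(v,n)\in\R^2:\ |n|\le2N,\ |c'un-vs|\le16Y\},
$$
whose area is of order $Y$. A nonzero integer point $(v,n)$ gives the nonzero
solution $(i,j)=(c'n,c'un-vs)$ of $iu\equiv j\pmod s$. So the first successive
minimum of $\cB$ is $\gg\Delta/Y$. By Minkowski's second theorem, there is a
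basis of $\Z^2$ in which, for every $\lambda>0$, the points of $\lambda\cB$ have
coordinates
\begin{equation}\label{eq:basis}
|x_1|\le\lambda A_1,\quad|x_2|\le\lambda A_2,\qquad\text{where}\quad
A_1A_2\asymp Y,\quad A_1\ge A_2\gg\Delta.
\end{equation}

To estimate $\|\bH\|$, consider the block of one adjacent pair $\Pi,\Pi'$.
Deleting the entries with $p=p'$ removes a block diagonal part, which at most
doubles the norm. So it suffices to treat a submatrix of
$\psi(vn-v's-b+a)$, with rows $(v,s,b)=(c'u,s,c'p')$ and columns
$(v',n,a)=(cu',n,cp)$. Group the rows and columns according to the interval of
length $2Y/N^2$ containing $v/s$ or $v'/n$. Only equal or neighbouring intervals
interact. For two such intervals, all the points $(v,s)$ and $(v',n)$ lie in the
parallelogram $\cB$ of any one of the rows. Let $a,b$ run over $\Z$ and take the
Fourier transform in these variables. The norm is then at most
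$$
\sup_\omega|\widehat\psi(\omega)|\cdot
\big\|\big(\e(\omega(x_1x_2'-x_2x_1'))\big)_{|x_i|,|x_i'|\le A_i}\big\|.
$$
Up to a permutation of columns, the last matrix is the tensor product of the
matrix $(\e(\omega x_1x_2'))$ and its adjoint. Choose a reduced fraction $v/q$
with $q\le Y/Q$ and $|\omega-v/q|\le Q/(qY)$. The norm of the tensor product is
$$
\ll\sum_{|x|\le2A_2}\min\Big(A_1,\frac1{\operatorname{dist}(\omega x,\Z)}\Big)
\ll Y\cL\left(\frac1q+\frac1{A_2}+\frac qY\right).
$$
Using~\eqref{eq:psihat} when $q\le Q$, we see that each block has norm
$O(Y\cL/Q)$. Thus $\|\bH\|\ll J^KZY\cL/Q\ll P$.

For the other two bounds, write $\bH=\bH^0-\bH^\sharp$ according to
$\psi=1_{t=0}-\psi^\sharp$, and fix a row $(u,s,p',\Pi)$. In $\bH^\sharp$, for
given $\Pi'$ and $p$, the point $(cu',n)$ lies in $\cB$ and has $O(Y)$ possible
values. Prescribing the class confines it to a sublattice of index $p$, which
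by~\eqref{eq:basis} leaves $O(Y/\Delta)$ values. So the sum of the absolute
values in the row is $O(J^KPZ^{13})$, and the part belonging to any one class is
$O(J^KZ^{-17})$.

The nonzero entries of $\bH^0$ equal $1$ and correspond to the solutions of
\begin{equation}\label{eq:det}
c'un-cu's=c'p'-cp.
\end{equation}
For given $\Pi'$, this equation implies $un\equiv p'\pmod c$, which determines
$n$ modulo $c$. For two solutions $(u_1',n_1,p_1)$ and $(u_2',n_2,p_2)$, the
integer point $(u_1'-u_2',(n_1-n_2)/c)$ lies in $\lambda\cB$ with
$\lambda\ll1/Z$. By~\eqref{eq:basis} there are $O(Y/Z^2)=O(P/Z)$ solutions. So
the row sum is $O(J^KP)$.

Next, each class $(p,\nu)$ contains at most one solution. Indeed, membership in
the class means that $cu'\equiv\nu^*c'n\pmod p$, where $\nu^*=\nu/\Pi$.
Then~\eqref{eq:det} gives $n(u-\nu^*s)\equiv p'\not\equiv0\pmod p$, which
determines $n$ modulo $p$, independently of $c$ and $c'$. Two solutions, with
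subscripts $1$ and $2$, satisfy
$$
c_1'c_2'(n_1-n_2)u-(c_1c_2'u_1'-c_2c_1'u_2')s=p(c_2c_1'-c_1c_2').
$$
Both brackets on the left are divisible by $p$. Dividing by $p$, we obtain a
solution of~\eqref{eq:good} with $i=c_1'c_2'(n_1-n_2)/p$ and
$j=c_2c_1'-c_1c_2'$. Hence $n_1=n_2$ and $c_1/c_1'=c_2/c_2'$, so the two
solutions coincide. Schur's test, applied separately to $\bH^0$ and
$\bH^\sharp$, now completes the proof of~\eqref{eq:three}.

\emph{Step 5: averaging over translations.}
The positions of two vertices joined by a nonzero entry differ by at most
$\Xi_0=2YZ^J/N^2$. Let $\bH_\xi$ be the restriction of $\bH$ to the marked
vertices with position in $[\xi,\xi+2\Xi_0)$.

Fix $\xi$. For $j\in\Z$, label a vertex with position in
$[\xi+j,\xi+j+2\Xi_0)$ by $(U,s,p,\Pi)$, where $U=\Pi u-js$. Then
$U/s\in[\xi,\xi+2\Xi_0)$ and $\gcd(U,s)\le PZ^J$. This interval contains
$O(YZ^J)$ distinct fractions with denominator at most $2N$. So all labels lie in
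a set $\cU$, independent of $j$, with $\#\cU\le e^k$.

In terms of labels, \eqref{eq:entry} equals
$\psi((Un-U's)/\Pi_0-c'p'+cp)$ and does not depend on $j$. Whether a label
represents a vertex depends only on $j$ modulo $\Pi$. If it does, the vertex is
marked exactly when $U/s\equiv-j\pmod p$. Therefore
$\operatorname{tr}\bH_{\xi+j}^{2k}$ is a sum of at most $e^{2k^2}$ functions of
$j$, each bounded by $1$ and periodic with period at most $e^{2k^2}$. Its average
over $W$ or more consecutive integers thus differs by $o(1)$ from its mean over a
complete period.

In this complete mean, condition on the residues of $j$ modulo the primes of
$\cQ_1,\ldots,\cQ_K$. This fixes the set of vertices, while the residues of $j$
modulo the primes $p\in\cP$ remain independent and uniform. So
Lemma~\ref{lem:random} and~\eqref{eq:three} apply. The mean of the trace is at
most $\Gamma^{2k}$ for some $\Gamma\ll kJ^{K/2}$. Put $\Xi=4Z^JPM/N$, so that
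$\Xi\ge W$ and $1\le\Xi/\Xi_0\ll X$. We conclude that
\begin{equation}\label{eq:moment}
\int_{-2\Xi_0}^{\Xi}\|\bH_\xi\|^{2k}\,d\xi\ll\Xi\,\Gamma^{2k}.
\end{equation}

Define a vector $\phi$ by $\phi(pm,s,p,\Pi)=\alpha_m\beta_s$ at the marked
vertices with $|\alpha_m\beta_s|\le P$, and by zero elsewhere. It is supported
on positions in $(0,\Xi]$. Counting the choices of $\Pi_0$, we find
$$
\langle\phi,\bH\phi\rangle=D_0\Sigma^*,\qquad
D_0=\prod_{i=1}^K\binom{\#\cQ_i-2}{J-1}\gg\frac{J^K\#\cD}{Z}.
$$
Also $\|\phi\|^2\ll\#\cD\,PX\cL^{C_1}$ with an absolute $C_1$. Let $\phi_\xi$ be
the restriction of $\phi$ to positions in $[\xi,\xi+2\Xi_0)$, so that
$\|\phi_\xi\|^2\le e^kP^2$. Partition $\R$ into intervals of length $\Xi_0$ and
average over the translates of the partition. This gives
$$
|\langle\phi,\bH\phi\rangle|\le\frac2{\Xi_0}\int_{-2\Xi_0}^\Xi
\|\bH_\xi\|\,\|\phi_\xi\|^2\,d\xi .
$$
The part where $\|\bH_\xi\|\le e\Gamma$ is $O(\Gamma\|\phi\|^2)$.
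By~\eqref{eq:moment}, the rest is $O(X\Gamma P^2e^{-k})=O(X)$. Hence
$\Sigma^*\ll XYk\cL^{C_1}J^{-K/2}$, which proves the lemma.
\end{proof}

\subsection{Distribution of shifted primes}

\begin{theorem}\label{thm:cofactor}
If $K$ is a sufficiently large absolute constant, then for every box $\cA$,
$$
\sum_{h\asymp X/Y}\Big|\sum_{c\in\cC}\sum_{p\in\cP}
\big(\Lambda(cph+1)-\fS(ch)\big)\Big|\ll\frac{X\#\cA}{Y\cL^{1/2}},
$$
where $h$ runs between any two fixed positive multiples of $X/Y$.
\end{theorem}

\begin{proof}
Let $\Lambda^\sharp(n)=\sum_{d\mid n,\,d\le R}\mu(d)\log(n/d)$.
By~\eqref{eq:PNT},
$$
\sum_{p\in\cP}\Lambda^\sharp(cph+1)=\sum_{p\in\cP}
\sum_{\substack{d\le R\\\gcd(d,ch)=1}}\frac{\mu(d)}{\varphi(d)}\log\frac{cph+1}d
+O(P\cL^3/R).
$$
We have $\sum_{\gcd(d,ch)=1}\mu(d)\varphi(d)^{-1}d^{-s}=G(s)/\zeta(1+s)$, where
$G(0)=\fS(ch)$. The Euler product shows that the Dirichlet series $G$ converges
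absolutely at $s=-1/\log\cL$, with sum of absolute values at most $\cL^{O(1)}$.
Hence, by~\eqref{eq:Mob}, the inner sum is
$\fS(ch)+O(R^{-1/\log\cL}\cL^{O(1)})$. This gives the main term.

Call a function $f$ \emph{negligible} if $\sum_h|\sum_{a\in\cA}f(ah+1)|$
satisfies the bound of the theorem. It remains to show that
\begin{equation}\label{eq:rest}
\Lambda(n)-\Lambda^\sharp(n)=\sum_{n=dm_1m_2,\ d>R}\mu(d)\Lambda(m_1)
\end{equation}
is negligible. Only $n\asymp X$ matters. Put
$$
\cE_i=\{m\ge1:\ |\log m-i\cL/2|\le\log W\},\qquad\cE=\cE_0\cup\cE_1\cup\cE_2.
$$

Consider a convolution of at most four of the functions $\mu,\Lambda,1$, with at
most two factors $\Lambda$, each restricted to a union of $O(1)$ intervals. We
claim that it is negligible provided that
\begin{itemize}
\item[(a)] it has a factor $\mu$ supported above $R$, and
\item[(b)] for $n\asymp X$, some variable $m$ always satisfies $m>R$, $n/m>R$
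and $m\notin\cE_1$.
\end{itemize}
Indeed, split $m$ and $n/m$ into dyadic ranges. This gives $O(\cL)$ convolutions
$\alpha*\beta$ with ranges as in Lemma~\ref{lem:bil}. Summing over the M\"obius
variable by~\eqref{eq:Mob} bounds the left side of~\eqref{eq:hyp} by
$XQ^2R^{-(1-\theta)/2}\cL^{O(1)}$, so~\eqref{eq:hyp} holds. By the Cauchy
inequality the total is $O(X\cL^{1+C/2-K/80})$. In view of~\eqref{eq:boxsize},
this suffices when $K$ is large.

The claim disposes of the terms of~\eqref{eq:rest} with $m_1\notin\cE$, and then
of those with $m_2\notin\cE$. Now let $m_1\in\cE_i$ and $m_2\in\cE_j$. If
$i+j\ge2$, then $R<d\le W^3$, and the claim applies with $m=d$. Otherwise
$\log d=\lambda\cL+O(\log W)$, where $\lambda=1-(i+j)/2\ge1/2$. The condition
$d>R$ is now automatic, and the identity $\mu\log=-\mu*\Lambda$ gives
$$
\mu(d)=-\frac1{\lambda\cL}\sum_{d=d'm_3}\mu(d')\Lambda(m_3)
+O\left(\frac{\log W}{\cL}\right).
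$$
The claim applies to the terms with $d'\notin\cE$, with $m=d'$. What is left is
$$
\ll\frac1\cL\sum_{\substack{n=d'm_1m_2m_3\\d',m_1,m_2\in\cE}}\Lambda(m_1)\Lambda(m_3)
+\frac{\log W}\cL\sum_{\substack{n=dm_1m_2\\m_1,m_2\in\cE}}\Lambda(m_1).
$$
The logarithm of every variable here is within $O(\log W)$ of a multiple of
$\cL/2$. Sum this expression over $n\asymp X$ with $n\equiv1\pmod a$. The largest
variable is $\gg X^{1/4}$, and we sum over it first, trivially or by the
Brun--Titchmarsh inequality. Each other variable then contributes a factor
$O(\log W)$. For each $a$ the result is
$O(XY^{-1}(\log W)^3/\cL)=O(XY^{-1}\cL^{-5/8})$.
\end{proof}

The \emph{$z$-smooth part} of an integer is its largest divisor composed of
primes $p\le z$.

\begin{theorem}\label{thm:shifted}
Fix an even $d$ and $0<\sigma_1<\sigma_2<1$. Let $z\to\infty$ with
$z\le(\log\log X)^3$. The number of primes $p\in(X,2X]$ such that $p-1$ has
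$z$-smooth part $d$ and no prime divisor in $(X^{\sigma_1},X^{\sigma_2}]$ is at
least
$$
\big(\kappa(\sigma_1,\sigma_2)+o(1)\big)\frac{e^{-\gamma}\fS(d)}{d\log z}\cdot\frac X{\log X}.
$$
\end{theorem}

\begin{proof}
Let $F$ be the indicator function of the stated condition on $p-1$. For
$x=X^{1+o(1)}$, inclusion and exclusion gives
$\sum_{h\le x}F(h)=\sum_m\mu(m)\Phi(x/(dm))$. Here $m\le x$ runs over products of
primes from $(X^{\sigma_1},X^{\sigma_2}]$, and $\Phi(u)$ counts the integers up
to $u$ with no prime divisor $p\le z$. We have
$$
\Phi(u)=u\prod_{p\le z}(1-1/p)+O(\min(u,2^z)).
$$
The error terms total $O(x2^{-z})$ for $m\le x4^{-z}$, and $O(xz/\cL)$ for the
remaining $m$. Therefore
\begin{equation}\label{eq:F}
\sum_{h\le x}F(h)=\big(\kappa(\sigma_1,\sigma_2)+o(1)\big)\frac{e^{-\gamma}x}{d\log z}.
\end{equation}

Fix $K$ as in Theorem~\ref{thm:cofactor}, and fix a small $\eta>0$. Fill each
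range $I_i$ with as many consecutive intervals $(x,(1+\eta)x]$ as possible. Let
$\cR_i$ be the set of primes in these intervals, and let
$V_i=\sum_{p\in\cR_i}1/p\gg\log\cL$. Put
$$
\Omega(n)=\prod_{i=0}^K\frac{\#\{p\in\cR_i:\ p\mid n\}}{V_i}.
$$
By~\eqref{eq:PNT}, both $\Omega(p-1)\log p$ and $\Omega(p-1)^2\log p$ sum to
$X(1+O(1/\log\cL))$ over $p\in(X,2X]$. Hence
$$
\sum_{X<p\le2X}|\Omega(p-1)-1|\log p\ll X(\log\cL)^{-1/2}=o(X/\log z).
$$
The products $a$ of one prime from each $\cR_i$ are partitioned into boxes, and
$F(ah)=F(h)$. Higher prime powers contribute $X^{1/2+o(1)}$, so
$$
\sum_{X<p\le2X}F(p-1)\log p=\frac1{V_0\cdots V_K}\sum_\cA\sum_{a\in\cA}
\sum_{X<ah+1\le2X}F(h)\Lambda(ah+1)+o\left(\frac X{\log z}\right).
$$
Each box lies in an interval $(A,(1+\eta)^{K+1}A]$. Keep only the $h$ with
$X/A<h\le(2X-1)(1+\eta)^{-K-1}/A$. Apply Theorem~\ref{thm:cofactor}, the
inequality $\fS(ch)\ge\fS(d)$ on the support of $F$, and~\eqref{eq:F}. The box
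contributes at least
$$
\big(\kappa(\sigma_1,\sigma_2)+O(\eta)+o(1)\big)
\frac{e^{-\gamma}\fS(d)X}{d\log z}\sum_{a\in\cA}\frac1a,
$$
where the constant in $O(\eta)$ depends only on $K$. The sum of $1/a$ over all
boxes is $V_0\cdots V_K$. Letting $\eta\to0$ completes the proof.
\end{proof}

\section{Orbit lengths in residue rings}

\subsection{Preliminaries}

In this section $q$ is a prime, and
$$
y=\log\log L,\quad z=y(\log y)^2,\quad D=\lfloor y/(\log y)^3\rfloor!,\quad
X_0=\exp\exp\sqrt y .
$$
Unless stated otherwise, $g\in[2,L]$ is not a perfect power and $X\in[X_0,L]$.
All estimates are uniform in $g$ and $X$ as $L\to\infty$. Note that
$z\le(\log\log X)^3$ and $\log L=X^{o(1)}$.

For $p\nmid g$, let $i_g(p)=(p-1)/t_g(p)$ be the index. For $p\mid g$ we put
$t_g(p)=0$. Let $d(p)$ be the $z$-smooth part of $p-1$, and define
\begin{gather*}
\cN(X,d)=\{p\in(X,2X]:\ d(p)=d\},\qquad
E(X,d)=\frac{e^{-\gamma}\fS(d)}{d\log y}\cdot\frac X{\log X},\\
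\cG=\{p\nmid g:\ i_g(p)\text{ has no prime divisor }q>z\}.
\end{gather*}
Thus $(p-1)/d(p)$ divides $t_g(p)$ for $p\in\cG$. Finally, we give each prime
the weight
$$
w(p)=\frac1{p\gcd(p-1,D)},
$$
and write $w(\mathcal S)$ for the total weight of a set $\mathcal S$.

\subsection{Analytic number theory background}

Lemma~1 of~\cite{EPS}, which is also quoted in~\cite[Section~3]{KP}, evaluates
the sum of $1/p$ over the primes with a given value
$\gcd(p-1,D)\le2(\log y)^2$. The larger values contribute $O(y/(\log y)^2)$ to
the total weight. Hence we have:

\begin{lemma}\label{lem:EPS}
We have $\sum_{p\le L}w(p)=(B+o(1))y/\log y$, and
$B=e^{-\gamma}\sum_{2\mid d}\fS(d)/d^2$.
\end{lemma}

\begin{lemma}\label{lem:N}
For fixed even $d$ we have $\#\cN(X,d)\sim E(X,d)$. For fixed
$0<\sigma_1<\sigma_2<1/2$,
$$
\sum_{X^{\sigma_1}<q\le X^{\sigma_2}}\#\{p\in\cN(X,d):\ q\mid p-1\}
\sim E(X,d)\log\frac{\sigma_2}{\sigma_1}.
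$$
For small fixed $\eps>0$, the same sum over $X^{1/2-\eps}<q\le X^{1/2+\eps}$ is
$O(\eps E(X,d))$, with a constant independent of $\eps$.
\end{lemma}

\begin{proof}
Let $m_0=X^{o(1)}$ be the product of the primes up to $z$. The indicator function
of $d(p)=d$ is $\sum_{m\mid m_0}\mu(m)1_{dm\mid p-1}$, and
$$
\sum_{m\mid m_0}\frac{\mu(m)}{\varphi(dm)}
=\frac1d\prod_{q\le z,\ q\nmid d}\frac{q-2}{q-1}\sim\frac{e^{-\gamma}\fS(d)}{d\log y}.
$$
The first two claims follow from the Bombieri--Vinogradov theorem. For the last,
apply the Brun--Titchmarsh inequality to each relevant class modulo $dm_0q$.
\end{proof}

The second part of the next lemma is a classical argument, see~\cite{Hool,Mat}.

\begin{lemma}\label{lem:index}
Fix $\eps>0$ and $j\ge1$. Each of the following holds for only
$o(X/(\log X\log y))$ primes $p\in(X,2X]$:
\begin{itemize}
\item[(i)] $p\mid g$, or $i_g(p)$ has a prime divisor $q\in(z,X^{1-\theta-\eps}]$;
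\item[(ii)] for given multiplicatively independent $g_1,\ldots,g_j\in[2,L]$, the
indices $i_{g_1}(p),\ldots,i_{g_j}(p)$ have a common prime divisor
$q>X^{1/(j+1)+\eps}$.
\end{itemize}
\end{lemma}

\begin{proof}
There are $X^{o(1)}$ primes $p\mid g$. If $q\mid i_g(p)$, then $p$ splits
completely in $\K_{q,g}$. Summing~\eqref{eq:split} over $q$, with $\eps/2$ in
place of $\eps$, we obtain $O(X/(z\log X)+X^{1-\eps/3})$ primes in~(i).

In~(ii), the $g_i$ generate a group of order at most $T=2X^{j/(j+1)-\eps}$ modulo
$p$. By the pigeonhole principle, $p$ divides the numerator of one of the $O(T)$
nonzero numbers $g_1^{e_1}\cdots g_j^{e_j}-1$ with $|e_i|\le T^{1/j}$. Each
numerator has $O(T^{1/j}\log L)$ prime divisors, which gives
$O(X^{1-\eps}\log L)$ primes.
\end{proof}

\begin{lemma}\label{lem:G}
For fixed even $d$ we have $\#(\cG\cap\cN(X,d))\ge(\kappa_\theta+o(1))E(X,d)$.
\end{lemma}

\begin{proof}
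Apply Theorem~\ref{thm:shifted} with $\sigma_1=1-\theta-\eps$ and
$\sigma_2=1/2+\eps$. By Lemma~\ref{lem:index} with $j=1$, all but $o(E(X,d))$ of
the resulting primes lie in $\cG$. Now let $\eps\to0$.
\end{proof}

We convert such counts into weights as follows. Fix $d_0\ge2$, and put
$$
\cP^*=\{p\in(2X_0,L^{1/y}]:\ d(p)\le d_0\},\qquad
B_0=e^{-\gamma}\sum_{d\le d_0,\ 2\mid d}\frac{\fS(d)}{d^2}.
$$
For large $L$ and $p\in\cP^*$ we have $w(p)=1/(p\,d(p))$. Suppose that a set
$\mathcal S$ has at least $(c+o(1))E(X,d)$ elements in $\cN(X,d)$, for all $X$
and all even $d\le d_0$. Since $1/p=\int_{p/2}^pX^{-2}dX$, integration gives
\begin{equation}\label{eq:convert}
w(\mathcal S\cap\cP^*)\ge(cB_0+o(1))y/\log y.
\end{equation}
The same implication holds for upper bounds, and for primes counted with
multiplicities. In particular, Lemmas~\ref{lem:EPS} and~\ref{lem:N} give
\begin{equation}\label{eq:tail}
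\sum_{p\le L,\ p\notin\cP^*}w(p)=(B-B_0+o(1))y/\log y,
\end{equation}
and $B_0\to B$ as $d_0\to\infty$.

\subsection{Average multiplicative order}

\begin{theorem}\label{thm:exact}
Fix $\sigma\in(\theta,1)$. Uniformly over $g\in[2,L]$ which are not perfect
powers,
$$
\Theta_g(L)=B-\frac{\log y}{y}\sum_{p\le L,\ t_g(p)\le p^\sigma}w(p)+o(1).
$$
\end{theorem}

\begin{proof}
Let $S$ be the total weight of the primes $p\le L$ with $t_g(p)>p^\sigma$. By
Lemma~\ref{lem:EPS}, we must show that
$$
T_g(L)=\frac L{\log L}\exp\big(S+o(y/\log y)\big).
$$

For the upper bound, define a multiplicative function $f$ by
$$
f(p^\nu)=\frac{t_g(p^\nu)}{p^\nu\gcd(t_g(p^\nu),D)}\quad(p\nmid g),\qquad
f(p^\nu)=0\quad(p\mid g).
$$
Then $0\le f\le1$, and $t_g(\ell)\le D\ell f(\ell)$ for $\ell$ coprime to $g$. We
always have $f(p)/p\le w(p)$, and $f(p)/p\le p^{\sigma-2}$ when
$t_g(p)\le p^\sigma$. The standard bound for nonnegative multiplicative
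functions, see~\cite[Chapter~0]{HT}, gives
$$
T_g(L)\le D\sum_{\ell\le L}f(\ell)
\ll\frac{DL}{\log L}\exp\Big(\sum_{p\le L}\frac{f(p)}p\Big)\ll\frac{DLe^S}{\log L}.
$$
This suffices, since $\log D\le y/(\log y)^2$.

For the lower bound, fix $d_0$ and put $V=w(\cG\cap\cP^*)$. By
Lemmas~\ref{lem:EPS} and~\ref{lem:G} and~\eqref{eq:convert}, we have
$V\asymp y/\log y$. A prime $p\notin\cG$ with $t_g(p)>p^\sigma$ has a prime
divisor of $i_g(p)$ in $(z,p^{1-\sigma})$. So Lemma~\ref{lem:index}(i)
and~\eqref{eq:tail} imply
\begin{equation}\label{eq:VS}
V\ge S-(B-B_0+o(1))y/\log y.
\end{equation}

Let $k=\lfloor V\rfloor$. Choose $p_1,\ldots,p_k\in\cG\cap\cP^*$ independently,
taking $p$ with probability $w(p)/V$. Their product $u$ is at most $L^{1/2}$.
Then choose $p_0$ uniformly from $\cG\cap\cN(L/(2u),2)$. By Lemma~\ref{lem:G},
this set has $\gg L/(u\log L\log y)$ elements. Put
$$
b_i=\frac{p_i-1}{d(p_i)},\qquad\Upsilon=\prod_{0\le i<j\le k}\gcd(b_i,b_j).
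$$
A prime power $m$ dividing two of the $b_i$ satisfies $z<m\le L^{1/y}$. The
Brun--Titchmarsh inequality gives
$$
\sum_{p\le L,\ p\equiv1\ (\mathrm{mod}\ m)}\frac1p\ll\frac ym .
$$
So for $i\ge1$ the probability that $m\mid b_i$ is $O((\log y)/m)$. The same
inequality gives the same bound for $m\mid b_0$, conditionally on
$p_1,\ldots,p_k$. Therefore
$$
\E\log\Upsilon\ll k^2(\log y)^2\sum_{m>z}\frac{\Lambda(m)}{m^2}\ll\frac y{(\log y)^2}.
$$
Two of the primes coincide with probability $O(k^2/X_0)$. Thus, with probability
at least $1/2$, the primes are distinct and $\log\Upsilon\ll y/(\log y)^2$.

For each such tuple, $\ell=p_0u$ lies in $(L/2,L]$, is coprime to $g$, and
satisfies
$$
t_g(\ell)\ge\operatorname{lcm}(b_0,\ldots,b_k)\ge\frac{b_0\cdots b_k}\Upsilon
\gg\frac{L}{\Upsilon\,d(p_1)\cdots d(p_k)}.
$$
The probability of a given tuple is
$$
\ll\frac{\log L\log y}{LV^kd(p_1)\cdots d(p_k)},
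$$
and each $\ell$ arises from at most $k!$ tuples. Summing over the tuples, we
obtain
$$
T_g(L)\ge\frac L{\log L}\cdot\frac{V^k}{k!}\exp\Big(-O\Big(\frac y{(\log y)^2}\Big)\Big)
=\frac L{\log L}\exp\big(V+o(y/\log y)\big).
$$
We now use~\eqref{eq:VS} and let $d_0\to\infty$.
\end{proof}

\begin{theorem}\label{thm:main}
For every fixed integer $g\ge2$, and also uniformly over all $g\in[2,L]$ which
are not perfect powers,
$$
\kappa_\theta B+o(1)\le\Theta_g(L)\le B+o(1).
$$
In particular, for every fixed $g\ge2$ and all sufficiently large $L$,
$$
T_g(L)\ge\frac L{\log L}\exp\left(\frac B4\cdot\frac{\log\log L}{\log\log\log L}\right).
$$
\end{theorem}

\begin{proof}
Suppose first that $g$ is not a perfect power. The upper bound is immediate from
Theorem~\ref{thm:exact}. Every $p\in\cG\cap\cP^*$ has
$t_g(p)\ge(p-1)/d_0>p^\sigma$. By Lemma~\ref{lem:G} and~\eqref{eq:convert},
these primes have total weight at least $(\kappa_\theta B_0+o(1))y/\log y$. The
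lower bound follows from Theorem~\ref{thm:exact} and Lemma~\ref{lem:EPS} on
letting $d_0\to\infty$.

If $g=g_0^h$ is fixed, then $T_{g_0}(L)/h\le T_g(L)\le T_{g_0}(L)$, which reduces
this case to the previous one. The last assertion, as well as~\eqref{eq:main},
follows from Lemma~\ref{lem:QRH} and~\eqref{eq:quarter}.
\end{proof}

\subsection{Almost all multipliers}

\begin{theorem}\label{thm:rank}
Let $\eps>0$, and let $L$ be sufficiently large in terms of $\eps$. The integers
$g\in[2,L]$ which are not perfect powers and satisfy $\Theta_g(L)\le(1-\eps)B$
generate a subgroup of $\Q^*$ of rank less than $4/\eps$. For any $G\in[2,L]$, at
most $(1+\log G/\log2)^{4/\eps}$ of them lie in $[2,G]$.
\end{theorem}

\begin{proof}
Take $\theta=7/8$ and $\sigma=0.9$. Let $r=\lceil4/\eps\rceil$, and let
$g_1,\ldots,g_r\in[2,L]$ be multiplicatively independent integers, none of them
a perfect power. Let $N(p)$ be the number of $i$ with $t_{g_i}(p)\le p^\sigma$.

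Fix an even $d$ and a small $\eta>0$. Remove from $\cN(X,d)$ the $o(E(X,d))$
primes described in Lemma~\ref{lem:index}, with $\eta$ in place of $\eps$, for
every $g_i$ and every nonempty subset of the $g_i$. Let $p$ be one of the
remaining primes. If $t_{g_i}(p)\le p^\sigma$, then $i_{g_i}(p)>d$. So this index
has a prime divisor $q>z$, and hence $q>X^{1/8-\eta}$. On the other hand, a prime
$q$ which divides $j$ of the indices is at most $X^{1/(j+1)+\eta}$. Therefore
$$
N(p)\le\sum_{j=1}^7\#\{q\mid p-1:\ X^{1/8-\eta}<q\le X^{1/(j+1)+\eta}\}.
$$
By Lemma~\ref{lem:N}, on letting $\eta\to0$,
$$
\sum_{p\in\cN(X,d)}N(p)\le(c+o(1))E(X,d),\qquad
c=\sum_{j=1}^7\log\frac8{j+1}=\log\frac{8^6}{7!}<4 .
$$
Use the upper bound form of~\eqref{eq:convert} together with~\eqref{eq:tail},
and let $d_0\to\infty$. Theorem~\ref{thm:exact} then gives
$$
\sum_{i=1}^r\big(B-\Theta_{g_i}(L)\big)\le cB+o(1).
$$
Since $r\eps\ge4>c$, not all of the terms can be at least $\eps B$. This proves
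the first claim.

An element of a group of positive rationals of rank $r'$ is determined by its
exponents at $r'$ suitably chosen primes. For an integer up to $G$, each exponent
lies in $[0,\log G/\log2]$. This proves the second claim.
\end{proof}

There are $O(G^{1/2})$ perfect powers up to $G$. So if $G\to\infty$ with
$G\le L$, then~\eqref{eq:KP} holds for almost all $g\le G$. Combining this with
the upper bound of~\cite{EPS}, which holds for every $g$, we obtain
$$
\frac1G\sum_{2\le g\le G}T_g(L)=\frac L{\log L}
\exp\left((B+o(1))\frac{\log\log L}{\log\log\log L}\right).
$$
For fixed $G$ this conclusion is not available from our argument.

\section{Further remarks and open questions}

Every improvement of the half-plane improves Theorem~\ref{thm:main}. Under ERH we
may take $\theta=1/2$, and since $\kappa_{1/2}=1$ we recover~\eqref{eq:KP}.

It remains open to prove~\eqref{eq:KP} unconditionally for a prescribed $g$, for
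instance for $g=2$. By Theorem~\ref{thm:exact}, when $g$ is not a perfect power
this is equivalent to
$$
\sum_{p\le L,\ t_g(p)\le p^{0.9}}\frac1{p\gcd(p-1,D)}=o\left(\frac y{\log y}\right).
$$
It would be enough to know that $t_g(p)>p^{0.9}$ for all but
$o(\pi(X)/\log\log\log X)$ primes $p\le X$. The missing ingredient is control of
the prime divisors of $i_g(p)$ between $p^{1/8}$ and $p^{1/2}$.
Theorem~\ref{thm:main} avoids such divisors, and Theorem~\ref{thm:rank} shows
that they can have a substantial effect only on boundedly many independent values
of $g$ at a time.

\begin{thebibliography}{99}

\bibitem{Arn} V.~I.~Arnold, Number-theoretical turbulence in Fermat--Euler
arithmetics and large Young diagrams geometry statistics,
\emph{J. Math. Fluid Mech.} \textbf{7} (2005), S4--S50.

\bibitem{EPS} P.~Erd\H os, C.~Pomerance and E.~Schmutz, Carmichael's lambda
function, \emph{Acta Arith.} \textbf{58} (1991), 363--385.

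\bibitem{HT} R.~R.~Hall and G.~Tenenbaum, \emph{Divisors}, Cambridge Univ.
Press, 1988.

\bibitem{HR} H.~A.~Helfgott and M.~Radziwi\l\l, Expansion, divisibility and
parity, arXiv:2103.06853.

\bibitem{Hool} C.~Hooley, On Artin's conjecture, \emph{J. Reine Angew. Math.}
\textbf{225} (1967), 209--220.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory},
Amer. Math. Soc., 2004.

\bibitem{Kim} S.~Kim, On the order of $a$ modulo $n$, on average,
arXiv:1509.03768.

\bibitem{KP} P.~Kurlberg and C.~Pomerance, On a problem of Arnold: the average
multiplicative order of a given integer, \emph{Algebra Number Theory}
\textbf{7} (2013), 981--999.

\bibitem{Liu} B.~Liu, Zero-free half-planes for Hecke $L$-functions over number
fields and Quasi-Riemann Hypothesis, arXiv:2610.26835.

\bibitem{LS} F.~Luca and I.~E.~Shparlinski, Average multiplicative orders of
elements modulo $n$, \emph{Acta Arith.} \textbf{109} (2003), 387--411.

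\bibitem{Mat} C.~R.~Matthews, Counting points modulo $p$ for some finitely
generated subgroups of algebraic groups, \emph{Bull. London Math. Soc.}
\textbf{14} (1982), 149--154.

\bibitem{OAI-PD} OpenAI, The Poisson--Dirichlet law for prime predecessors,
preprint, 24 September 2026, \texttt{github.com/openai/math}.

\bibitem{OAI-QRH} OpenAI, The Quasi-Riemann Hypothesis: a zero-free half-plane
$\Re s>7/8$, preprint, 30 September 2026, \texttt{github.com/openai/math}.

\bibitem{OAI-PR} OpenAI, Primitive roots for every admissible integer base,
preprint, 4 October 2026, \texttt{github.com/openai/math}.

\bibitem{Pil} C.~Pilatte, Improved bounds for the two-point logarithmic Chowla
conjecture, arXiv:2310.19357.

\bibitem{RV} M.~Rudelson and R.~Vershynin, Sampling from large matrices: an
approach through geometric functional analysis, \emph{J. ACM} \textbf{54}
(2007), Art.~21.

\bibitem{SV} B.~Saffari and R.~C.~Vaughan, On the fractional parts of $x/n$ and
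related sequences, II, \emph{Ann. Inst. Fourier} \textbf{27} (1977), 1--30.

\bibitem{Shp} I.~E.~Shparlinski, On some dynamical systems in finite fields and
residue rings, \emph{Discrete Contin. Dyn. Syst.} \textbf{17} (2007), 901--917.

\bibitem{Tro} J.~A.~Tropp, User-friendly tail bounds for sums of random
matrices, \emph{Found. Comput. Math.} \textbf{12} (2012), 389--434.

\bibitem{TPC} \emph{Two-point Chowla and multiplicative functions at shifted
primes}, preprint, arXiv:2612.15815.

\end{thebibliography}

\end{document}
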